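\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\HH}{\mathbf H}
\newcommand{\DD}{\mathbf D}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\rb}{\bar\rho}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

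\begin{document}
\title[One or two auxiliary primes]{Lifting Galois representations modulo prime powers with one or two auxiliary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>5$. Camporino and Pacetti lift an odd representation with big image and coefficients in $W(\F)/p^n$ to a modular representation with prescribed local types. The price is a set of extra Steinberg primes whose size grows with a Selmer group. We prove that four extra primes always suffice, and that two suffice if $n\ge2$ and the representation is not scalar at any prescribed Steinberg prime.

If it is not even residually scalar at those primes, and the coefficient field may grow, one extra prime suffices for a congruence modulo $p^n$ with a newform. This is optimal. The lifting results extend to simple groups over totally real fields.
\end{abstract}
\maketitle

\section{Introduction}

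This article is about the number of primes that must be added to the level before a representation modulo $p^n$ comes from a newform. Let $\F$ be a finite field of characteristic $p>5$ and let $W=W(\F)$. We fix the following data.
\begin{itemize}
\item A continuous odd representation $\rho_n:G_\Q\to\GL_2(W/p^n)$ whose reduction $\rb$ has image containing $\SL_2(\F)$.
\item A finite set $P$ containing $p$ and the primes where $\rho_n$ ramifies, and a lift $\psi:G_P\to W^\times$ of $\det\rho_n$.
\item For each $\ell\in P$, a lift $\rho_\ell:G_\ell\to\GL_2(W)$ of $\rho_n|_{G_\ell}$ with determinant $\psi$. We require $\rho_p$ to be crystalline or ordinary, with Hodge--Tate weights $\{0,k\}$ and $1\le k\le p-1$. If $k=p-1$, we require that no twist of $\rb|_{G_p}$ be unramified and unipotent.
\end{itemize}
We say that $\rho:G_{P\cup Q}\to\GL_2(\overline\Z_p)$ has the \emph{prescribed types, with auxiliary set $Q$}, if $\det\rho=\psi$ and:
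\begin{itemize}
\item $\rho|_{I_\ell}\simeq\rho_\ell|_{I_\ell}$ over $\overline\Q_p$ for $\ell\in P$, $\ell\ne p$;
\item $\rho|_{G_p}$ has weights $\{0,k\}$, and is crystalline (resp.\ ordinary) if $\rho_p$ is;
\item each $q\in Q$ satisfies $q\not\equiv\pm1\pmod p$, and $\rho|_{G_q}$ is ramified of Steinberg type.
\end{itemize}
Theorem A of \cite{CP} gives a modular lift of $\rho_n$ to $W$ with the prescribed types, for some finite $Q$. Its proof uses Ramakrishna's method \cite{R1,R2}, which kills a Selmer group one dimension at a time, so $|Q|$ is at least the dimension of that group. We replace this by an absolute bound.

Let $c\le n$ be the largest integer such that $\rho_n|_{G_\ell}$ is scalar modulo $p^c$ for some $\ell\ne p$ with $\rho_\ell$ of Steinberg type. Put $c=0$ if there is no such $\ell$.

\begin{thmA}
The representation $\rho_n$ has a modular lift $\rho:G_{P\cup Q}\to\GL_2(W)$ with the prescribed types and $|Q|\le4$. If $n\ge2$ and $c<n$, it has one with $|Q|\le2$.
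\end{thmA}

The condition $c<n$ holds whenever $\rho_n$ ramifies at the prescribed Steinberg primes, which is the situation considered in \cite[\S4]{CP}. The stronger condition $c=0$ holds, for instance, if none of these primes is $1$ modulo $p$.

\begin{thmB}
Suppose that $n\ge2$ and $c=0$. Then there are an integer $s\ge1$ and a modular representation $\rho:G_{P\cup Q}\to\GL_2(W[p^{1/2^s}])$ with the prescribed types, such that
\[
|Q|\le1\qquad\text{and}\qquad\rho\equiv\rho_n\pmod{p^{\,n-1/2}}.
\]
Either $Q=\emptyset$ is possible, or $Q=\{q\}$ is possible for a set of primes $q$ of positive density.
\end{thmB}

Following \cite{CKW}, two elements of $\overline\Z_p$ are \emph{congruent modulo $p^n$} if their difference has valuation greater than $n-1$. Thus Theorem B says that $\rho_n$ is strongly modular, either at the prescribed level or at that level times one prime. Section~\ref{s:ex} shows that this prime cannot always be omitted.

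\begin{remark}
For $n=1$ no auxiliary prime is needed if the coefficients may grow; see \cite{BD,EGPZ}. For general $n$, the existence of lifts has been extended to ramified coefficients by Khare--Ramakrishna \cite{KR} and Camporino \cite{Cam}. Much more general existence theorems are due to Fakhruddin--Khare--Patrikis \cite{FKP} and Nikoloski--Patrikis \cite{NP}. As far as we know, none of these works bounds the number of new primes independently of the representation. Our improvement concerns that number. We keep the big image and the unramified coefficients of \cite{CP}.
\end{remark}

The proofs do not kill the Selmer group. We describe the deformations by a square system of equations $f(y)=0$, of which $\rho_n$ is an approximate solution. Adding a Steinberg prime with monodromy parameter $T$ turns this system into
\begin{equation}\label{e:intro}
f+Tg+T^2h=0,\qquad u+Tw=0.
\end{equation}
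The main observation is that Chebotarev's theorem prescribes the \emph{functions} $g(y)$ and $u(y)$, to any finite order. The value of $g$ removes the whole obstruction, and its derivative adjusts the Jacobian matrix.

We have no control over $h$ and $w$. For Theorem A we prepare a list of primes, one for each value that $h$ and $w$ might take, and select from the list afterwards. This is a variant of the doubling argument of \cite{KLR}. We finish by Newton's method with a Jacobian of bounded defect, an idea that underlies \cite{FKP}. For Theorem B we choose $g$ and $u$ so that \eqref{e:intro} can be solved, for all $h$ and $w$, by extracting successive square roots of $p$.

Two questions remain open: whether one prime suffices for a lift to $W$ itself, and whether Theorem B holds for $c>0$. The first seems to require information on $h$ and $w$, which resemble the spins of primes of \cite{FIMR}.

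\medskip
\noindent{\bf Notations and conventions.}
$G_\Sigma$ is the Galois group of the maximal extension unramified outside $\Sigma$ and $\infty$. The cyclotomic character is $\chi$, and $\val(p)=1$. \emph{Ordinary} means of the form $\sm{\chi^k}{*}{0}{1}$ on inertia. Rings are complete local Noetherian $W$-algebras, and $\m$ is the maximal ideal of the ring at hand. Lifts are conjugated only by elements that are trivial modulo $\m$. The Pontryagin and Cartier duals of $M$ are $M^\vee$ and $M^*$. We write $O(p^j)$ for a quantity divisible by $p^j$.

\section{Local families}\label{s:local}

\subsection{The general setting}
Let $F$ be a totally real field. Let $\HH$ be a split simple adjoint group over $W$, with Lie algebra $\h$, split maximal torus $\DD$, and $\nu$ positive roots. Put $\h_I=\h\otimes_WI$. Let $H^+$ be the derived subgroup of $\HH(\F)$, and let $d$ be its index. We consider $\rho_n:G_P\to\HH(W/p^n)$, where $P$ is a finite set of primes of $F$ containing those above $p$, and assume:
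\begin{itemize}
\item[(H1)] The image of $\rb$ contains $H^+$. Each complex conjugation has a fixed space of dimension $\nu$ on $\h_\F$.
\item[(H2)] $p\nmid2d$. The group $H^+$ is perfect and does not lift to $\HH(W/p^2)$. The $\F_p[H^+]$-module $\h_\F$ is simple with endomorphism field $\F$. Moreover $[\h_\F,\h_\F]=\h_\F$ and $H^1(H^+,\h_\F)=0$.
\item[(H3)] There are $a\ne1$ in $\bar\chi(G_F)^d$ and $\bar s\in\DD(\F)\cap H^+$ such that no root equals $1$ at $\bar s$, and exactly one root $\alpha$ equals $a$ at $\bar s$.
\end{itemize}
It is well known that (H2) holds for large $p$. So does (H3): evaluate, at a generator of $\bar\chi(G_F)^d$, an element of the coroot lattice on which the roots take distinct nonzero values.

For $\HH=\PGL_2$, $F=\Q$ and $p\ge7$, condition (H2) is classical (see \cite[Lemma 2.48]{DDT} for $H^1$), and (H3) holds with $a=4$ and $\bar s=\mathrm{diag}(2,1/2)$. As $p$ is odd, lifts to $\PGL_2$ are the same as lifts to $\GL_2$ with determinant $\psi$. So this setting contains that of the introduction.

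For $\ell\in P$, let $r_\ell:G_\ell\to\HH(\Lambda_\ell)$ be the universal lift of $\rb|_{G_\ell}$. A local homomorphism $A\to W[[Z_1,\dots,Z_e]]$ is a \emph{chart of depth $c$} if
\begin{itemize}
\item its image lies in $S_c=W+p^cW[[Z]]$, and
\item every $W$-linear form in the variables $y=p^cZ$ is the linear part of an element of its image.
\end{itemize}
We write elements of $S_c$ as series in $y$. Their coefficients of degree $i\ge1$ then have valuation at least $-c(i-1)$. Translating $y$ by a vector in $p^{c+1}W^e$ gives another chart. Rescaling $Z$ raises the depth at will, and a chart of depth $0$ is a surjection.

A \emph{family of depth $c$ at $\ell$} is a chart of depth $c$ on $\Lambda_\ell$ whose specialization at the origin lifts $\rho_n|_{G_\ell}$. We require $\dim\HH$ variables if $\ell\nmid p$, and $\dim\HH+\nu[F_\ell:\Q_p]$ variables if $\ell\mid p$. Its \emph{members} are its specializations at points with $\val(Z)>0$. In the rest of this section we construct families for the data of the introduction.

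\subsection{The case $\ell\ne p$}
The Steinberg families below are those of \cite{HR} and \cite[\S4]{CP}. We shall use the identity
\begin{equation}\label{e:comm}
\left[\sm0010,\sm{a_1}{b}{0}{a_2}\right]=\sm{-b}{0}{a_1-a_2}{b}.
\end{equation}

\begin{lemma}\label{l:ell}
If $\rho_\ell(I_\ell)$ is finite, there is a family of depth $0$ whose members are isomorphic to $\rho_\ell$ on $I_\ell$. Otherwise $\rho_\ell\simeq\eta\otimes\sm\chi*01$, and there is a family of depth $c$ whose members have this form.
\end{lemma}

\begin{proof}
The group $\GL_2(W)$ has no element of order $p$. So in the first case $G_\ell/\ker(\rho_\ell|_{I_\ell})$ is an extension of $\widehat\Z$ by a finite group of order prime to $p$. For this group $H^2(\h_\F)=0$ and $\dim H^1(\h_\F)=\dim H^0(\h_\F)$. Its lifting ring is therefore a power series ring in three variables, and it gives the family.

In the second case the stated form follows from Grothendieck's monodromy theorem. After twisting, a Frobenius element and a tame generator act by $\sm\ell{x_1}01$ and $\sm1{x_2}01$ in some $W$-basis. Replacing $x_2$ by $x_2+p^n$ if necessary, we may assume $\val(x_2)\le n$. Then
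\[
c_\ell=\min(\val(\ell-1),\val(x_1),\val(x_2))\le c.
\]
Replace $x_i$ by $x_i+p^{c_\ell}Z_i$ and conjugate by $\sm10{Z_3}1$. The result is trivial modulo $p^{c_\ell}$. By \eqref{e:comm}, its three derivatives at the origin, divided by $p^{c_\ell}$, are independent modulo $p$. So it is a family of depth $c_\ell$.
\end{proof}

\subsection{The case $\ell=p$}

\begin{lemma}\label{l:p}
There is a family of depth $0$ at $p$ whose members have weights $\{0,k\}$ and are crystalline (resp.\ ordinary) if $\rho_p$ is.
\end{lemma}

\begin{proof}
For $k\le p-1$, a crystalline representation is ordinary exactly when its reduction is not absolutely irreducible. The crystalline lifting ring with fixed determinant is a power series ring in four variables if $k\le p-2$, and also if $k=p-1$ and $\rb|_{G_p}$ is absolutely irreducible. For these facts see \cite[\S2.4.1]{CHT} and \cite[\S3.2]{KW}. Ordinary representations with $k\ge2$ are crystalline, so two cases remain.

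If $k=1$ and $\rho_p$ is not crystalline, it is an unramified twist of $\sm\chi b01$. We let $b$ vary in $Z^1(G_p,W(1))$, which is free of rank three. If $k=p-1$ and $\rho_p$ is ordinary, we take all upper triangular ordinary lifts with determinant $\psi$. The ratio of the residual characters is unramified, hence different from $\bar\chi$. So this problem is unobstructed, and it has three parameters.

In both cases conjugate by $\sm10{Z_4}1$. By \eqref{e:comm}, the fourth derivative is independent of the others modulo $p$, unless the residual characters are equal and the residual extension is unramified. That case was excluded.
\end{proof}

\section{Presentations and obstructions}\label{s:pres}

We return to the general setting. An \emph{auxiliary prime} is a prime $q\notin P$, with a Frobenius element $\sigma_q$, such that $\rb(\sigma_q)=\bar s$ and $\mathrm Nq\equiv a\pmod p$. We normalize the tame generators $\tau_q$ by one fixed system of $p$-power roots of unity. Let $X_\alpha\in\h$ be a root vector and $x_\alpha$ the corresponding root subgroup.

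By (H3), any lift of $\rb|_{G_q}$ can be conjugated so that $\sigma_q\mapsto s\in\DD$. The tame relation then forces $\tau_q\mapsto x_\alpha(T)$ with $TU=0$, where $U=\alpha(s)/\mathrm Nq-1$ (compare \cite{R1,Pat}). Let $r_q$ be the universal lift of this shape. It is defined over
\[
\Lambda_q=W[[T,U,V]]/(TU),
\]
where $V$ denotes the other $\dim\DD-1$ coordinates of $s$. There are none for $\PGL_2$. The \emph{Steinberg condition} is $U=0$.

Let $Q$ be a finite set of auxiliary primes and $\Sigma=P\cup Q$. Let $\rho_R$ be the universal deformation of $\rb$ on $G_\Sigma$, with no local conditions, and let $R=R_Q$ be its ring. Let $A$ be a power series ring in $r$ variables over $\widehat\bigotimes_{\ell\in\Sigma}\Lambda_\ell$. Let $\varphi:A\to R$ be a surjection such that $\varphi r_\ell=\beta_\ell\,\rho_R|_{G_\ell}\,\beta_\ell^{-1}$ for some elements $\beta_\ell$. Put $\fa=\ker\varphi$ and
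\[
e_0=r+|P|\dim\HH+|Q|\dim\DD,\qquad e=e_0+\nu[F:\Q].
\]
A \emph{presentation of level $Q$} is such a $\varphi$ together with generators $f=(f_1,\dots,f_e)$ of $\fa$. Presentations over local rings go back to B\"ockle and Kisin; see \cite{Kis2}. We need their precise relation to obstruction classes.

A \emph{thickening} is a surjection $B\to R$ with finite kernel $I$ of square zero, together with a lift $x:A\to B$ of $\varphi$. It amounts to a finite $R$-module $I$ and a linear map $\fa\to I$. A \emph{solution} is a lift of $\rho_R$ to $B$, with lifts of the $\beta_\ell$ conjugating its local restrictions into the $xr_\ell$.

Let $H^j_c(\h_I)$ be the cohomology of the shifted cone of $C^\bullet(G_\Sigma,\h_I)\to\bigoplus_{\ell\in\Sigma}C^\bullet(G_\ell,\h_I)$. Choose a continuous set-theoretic lift of $\rho_R$. Its failure to be multiplicative and its differences from the local lifts define a class $o(x)\in H^2_c(\h_I)$, natural in the thickening. Solutions exist if and only if $o(x)=0$, and their conjugacy classes then form a torsor under $H^1_c(\h_I)$.

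Neither $\h_I$ nor $\h_I^*$ has nonzero invariants. Poitou--Tate duality \cite[\S5.4]{Nek}, the Euler characteristic formulas and (H1) therefore give
\begin{equation}\label{e:PT}
H^2_c(\h_I)=H^1(G_\Sigma,\h_I^*)^\vee,\qquad H^3_c(\h_I)=0,\qquad|H^2_c(\h_I)|=|I|^{e-e_0}\,|H^1_c(\h_I)|.
\end{equation}
Fix $N$ and put $M=H^2_c(\h_{R/\m^N})$. By right exactness, $H^2_c(\h_I)=M\otimes_RI$ when $\m^NI=0$.

For $\delta\in I^{e_0}$ we define the \emph{move} $x+\delta$ as follows. Translate the $r$ variables by elements of $I$, conjugate $xr_\ell$ by an element of $\h_I$ for $\ell\in P$, and conjugate $xr_q$ by an element of $\mathrm{Lie}(\DD)\otimes I$ for $q\in Q$. This adds to $x$ a derivation that is linear in $\delta$.

Conjugacy classes of solutions correspond bijectively to the $\delta$ such that $x+\delta$ kills $\fa$. Indeed, a solution is conjugate to $\vartheta\rho_R$ for a unique section $\vartheta:R\to B$. Comparing its lifts of the $\beta_\ell$ with the $\vartheta(\beta_\ell)$ gives elements of $\h_I$ that conjugate $xr_\ell$ into $\vartheta\varphi r_\ell$. At $q\in Q$ this element lies in $\mathrm{Lie}(\DD)\otimes I$, since $\bar s$ is regular. This determines $\delta$ with $x+\delta=\vartheta\varphi$, and the construction is reversible.

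\begin{lemma}\label{l:obs}
The ideal $\fa$ can be generated by $e$ elements. For any such generators $f$ there is a linear map $\mu:R^e\to M$ such that, for every thickening with $\m^NI=0$:
\begin{enumerate}
\item $o(x)=\mu(x(f))$ in $M\otimes I$;
\item the kernel of $\mu:I^e\to M\otimes I$ consists of the vectors $(x+\delta)(f)-x(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By naturality, $o$ is induced by a single element of $M\otimes_A\fa$. Let $k=\dim\fa/\m\fa$. The kernel of $o:\Hom(\fa,\F)\to M\otimes\F$ consists of the maps given by moves, and has dimension $e_0-\dim H^1_c(\h_\F)$. By \eqref{e:PT} the image has codimension $e-k$. In particular $k\le e$.

Over a local ring, two generating tuples of a module that have the same length differ by an invertible matrix. So we may assume that $f_1,\dots,f_k$ generate $\fa$ and that the other $f_i$ vanish. Write $o=\sum_{i\le k}\mu_i\otimes f_i$. By the codimension count, we can choose $\mu_{k+1},\dots,\mu_e$ so that the $\mu_i$ generate $M$. This defines a surjective $\mu$ satisfying (1).

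We have $(x+\delta)(f)-x(f)=\Delta\delta$ for a fixed matrix $\Delta$ over $R$. Applying (1) to the moves of the split thickening gives $\mu\Delta=0$. The kernel of $\Delta$ on $I^{e_0}$ has order $|H^1_c(\h_I)|$. By \eqref{e:PT} its cokernel has the order of $M\otimes I$, which proves (2).
\end{proof}

\section{Auxiliary primes}\label{s:aux}

\subsection{Choosing Frobenius elements}

\begin{lemma}\label{l:image}
Let $B$ be a finite quotient of $R$. The image of $G_{F^{\mathrm{ab}}}$ in $\HH(B)$ is the full preimage of $H^+$.
\end{lemma}

\begin{proof}
This preimage is perfect. So it suffices to show that the image $\Gamma$ of $G_F$ contains the kernel of $\HH(B)\to\HH(\F)$. Since $[\h_\F,\h_\F]=\h_\F$, taking commutators reduces us to the case $\m^2=0$. Then $\Gamma$ meets the kernel in $\h_I$ for a subspace $I\subseteq\m$. If $I\ne\m$, then over some quotient of $B$ of length two the image of $G_F$ injects into $\HH(\F)$. By (H2) this quotient is not $W/p^2$. If it is $\F[\epsilon]$, the deformation over it is trivial by (H2), although $R$ surjects onto it. This is a contradiction.
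\end{proof}

\begin{lemma}\label{l:cheb}
Let $B=R/\m^N$, $u\in\m_B$ and $\gamma\in M/uM=H^1(G_\Sigma,\h_{B/u}^*)^\vee$. For a set of auxiliary primes $q$ of positive density, we have $\rho_B(\sigma_q)\in\DD(B)$, $\alpha(\rho_B(\sigma_q))=\mathrm Nq\,(1+u)$, and
\[
\phi(\sigma_q)(X_\alpha)=\gamma(\phi)\quad\text{for all }\phi\in H^1(G_\Sigma,\h_{B/u}^*).
\]
\end{lemma}

\begin{proof}
Let $K=F(\rho_B,\mu_{p^N})$. By (H3) and Lemma~\ref{l:image} there is $\sigma_0$ with $\rho_B(\sigma_0)=1$ and $\bar\chi(\sigma_0)=a$. It is central in $\Gal(K/F)$, and $\sigma_0-1$ is invertible on $\h_{B/u}^*$. Hence restriction to $G_K$ is injective on $H^1(G_\Sigma,\h_{B/u}^*)$.

We claim that the homomorphism $G_K\to M/uM$ sending $\tau$ to $\phi\mapsto\phi(\tau)(X_\alpha)$ is surjective. If $\phi$ is orthogonal to its image, the Galois submodule $\phi(G_K)$ kills the additive span of the orbit of $X_\alpha$. This span is a $B$-module, because $\alpha^\vee(b)$ multiplies $X_\alpha$ by $b^2$ and the squares of units span $B$. By (H2) and Nakayama's lemma it is all of $\h_{B/u}$. So $\phi=0$, as claimed.

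Lemma~\ref{l:image} also gives $\sigma_1$ such that $\chi(\sigma_1)=\chi(\sigma_0)$ and $\rho_B(\sigma_1)\in\DD(B)$ is a lift of $\bar s$ on which $\alpha$ equals $\chi(\sigma_0)(1+u)$. By the claim, some $\tau\sigma_1$ with $\tau\in G_K$ satisfies all the conditions. Now apply Chebotarev's theorem.
\end{proof}

\subsection{Adding one prime}

\begin{prop}\label{p:one}
Let $f$ be a presentation of level $Q$ over $A$. Let $g\in A^e$, $u\in\m_A$ and $N\ge2$. For a set of auxiliary primes $q$ of positive density, there is a presentation of level $Q\cup\{q\}$ over $A'=A[[T,U,V]]/(TU)$ of the form
\[
f+T\tilde g,\qquad\tilde u-U,\qquad\tilde v-V.
\]
Here $\tilde g,\tilde u,\tilde v$ have entries in $A[[T]]$, and $\tilde g\equiv g$, $\tilde u\equiv u$ modulo $(T,\m^N)$. Modulo $T$ it induces the given map $A\to R_Q$.
\end{prop}

\begin{proof}
Take $q$ from Lemma~\ref{l:cheb} with $\gamma=\pm\mu(g)$; the sign is fixed below. After a conjugation that is trivial modulo $\m^N$, we may assume $\rho_R(\sigma_q)\in\DD(R)$.

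Consider a thickening whose kernel $I$ is killed by $u$ and $\m^N$, and let $t\in I$. We claim that it has a solution on $G_{\Sigma\cup\{q\}}$ with $\tau_q\mapsto x_\alpha(t)$ if and only if
\begin{equation}\label{e:crit}
\mu(x(f)+tg)=0.
\end{equation}
Fix an unramified local lift at $q$. Prescribing it, in addition to the local lifts at $\Sigma$, gives an obstruction in $H^1(G_{\Sigma\cup\{q\}},\h_I^*)^\vee$ whose restriction to $H^1(G_\Sigma,\h_I^*)$ is $o(x)$. Changing the local lift by a cocycle changes this obstruction by the local Tate pairing with that cocycle.

The local lifts with $\tau_q\mapsto x_\alpha(t)$ arise from the cocycle $\sigma_q\mapsto0$, $\tau_q\mapsto tX_\alpha$, plus an arbitrary unramified cocycle. The global classes orthogonal to all unramified cocycles at $q$ form $H^1(G_\Sigma,\h_I^*)$. So the required solution exists exactly when $o(x)(\phi)\pm\phi(\sigma_q)(tX_\alpha)=0$ for all $\phi$ in that group, with a universal sign. For the matching sign of $\gamma$, this is \eqref{e:crit}.

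Let $R'=R_{Q\cup\{q\}}$. Choose its universal representation to lift $\rho_R$ and to be a specialization of $r_q$ at $q$. Let $t\in R'$ be the image of $T$, so that $R'/(t)=R$. Lifting the $\beta_\ell$ and the images of the variables gives $\varphi':A\to R'$. Put $\mathfrak b=(T^2,T\m^N)$ and
\[
B=R'/(t^2,t\m^N),\qquad C=A[[T]]/(\mathfrak b,\,Tu,\,f+Tg).
\]
Both are thickenings of the kind just considered.

Condition \eqref{e:crit} holds for $B$. By Lemma~\ref{l:obs}(2), after a move we have $\varphi'(f)+tg=0$ in $B$. Lift this move to $R'$. We obtain a surjection $C\to B$. Condition \eqref{e:crit} holds trivially for $C$, which gives a surjection $B\to C$ with $t\mapsto T$. Both maps lie over $R$, and both rings have finite kernel over $R$. Hence $C\simeq B$.

Combine $\varphi'$ with $\Lambda_q\to R'$ to get a surjection $A'\to R'$. Choose $u_1,v_1$ in $A[[T]]$ with the same images as $U,V$, and with $u_1\equiv u$ modulo $(T,\m^N)$. Since $C\simeq B$, the kernel of $A'\to R'$ is generated modulo $\mathfrak b$ by $f+Tg$, $u_1-U$ and $v_1-V$. By Lemma~\ref{l:obs} the kernel itself has a generating tuple of this length. After multiplying that tuple by an invertible matrix, we may assume the two tuples agree modulo $\mathfrak b$. Finally, $\mathfrak b\subset TA[[T,V]]$, so we can solve the last equations for $V$ and substitute in the others.
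\end{proof}

After adding primes, we put $U=0$ at the new primes and eliminate their variables $V$. We call the remaining equations the \emph{new system}. In Proposition~\ref{p:one} it is $(f+T\tilde g,\tilde u)$.

\subsection{Adding two primes}
With two primes, the leading unknown terms of the second can be made to vanish along a chosen line $T'=\theta T$.

\begin{prop}\label{p:two}
Let $f,g,u,N$ be as above, and fix a homomorphism $x_0:A\to W$. There are $h\in A[[T]]^e$ and $w\in A[[T]]$ such that the series
\[
\Phi_1=f+Tg+T^2h,\qquad\Phi_2=u+Tw
\]
have the following properties.
\begin{enumerate}
\item One can add a prime so that the new system is $(\Phi_1,\Phi_2)$ modulo $\m^N$.
\item Let $g'\in W^e$, $u'\in\m_A$ and $\theta\in W$, and put $\mathfrak j=(T,T',u,\ker x_0)\subset A[[T,T']]$. One can add two primes so that, for some $\eta\in W^e$ and $\omega\in W$, the new system is congruent to
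\begin{align*}
&\Phi_1+T'g'+T'(T'-\theta T)\eta&&\text{modulo }T'(T,T')\mathfrak j+\m^N,\\
&\Phi_2+T'&&\text{modulo }T'\mathfrak j+\m^N,\\
&u'+(T'-\theta T)\omega&&\text{modulo }T'\mathfrak j+\m^N.
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition~\ref{p:one} repeatedly, each time with $u$ and with $g$ extended by zeros. We get primes $q_1,q_2,\dots$, each with variables $T_j,U_j,V_j$ and its own block of equations. To \emph{discard} $q_j$, put $T_j=0$ and solve its block for $U_j,V_j$ by the implicit function theorem. This leaves a presentation of the level with $q_j$ removed.

Discarding all primes but $q_i$ gives a new system of the shape $(\Phi_1,\Phi_2)$ modulo $\m^N$. There are only finitely many such systems modulo $\m^N$. After enough steps, one of them has occurred $|W/p^N|^{e+1}$ times. This defines $h$ and $w$, and proves (1). Keep only those primes, and label them by vectors $(\eta_i,\omega_i)\in W^e\times W$ representing all classes modulo $p^N$.

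For (2), apply Proposition~\ref{p:one} once more, with new variable $T'$. In place of $u$ take $u'-\theta\sum T_i\omega_i$. In place of $g$ take $g'-\theta\sum T_i\eta_i$ on the first $e$ equations, $1$ on the equation for each $U_i$, and $0$ on the others.

Modulo $\m^N$, the unknown terms this introduces in the first $e$ equations and in the new $U$-equation have the form $T'^2h^*$ and $T'w^*$. Evaluate $(h^*,w^*)$ at $x_0$, with $T'$ and all $T_j$ equal to zero, and with all $U_j,V_j$ solving their blocks. The value is congruent modulo $p^N$ to some label $(\eta_i,\omega_i)$, which we call $(\eta,\omega)$. Discard every $q_j$ with $j\ne i$, write $T=T_i$, and pass to the new system.

It remains to account for the eliminated variables. Modulo $\mathfrak j+\m^N$, they and $U_i$ take the values just used. Hence $(h^*,w^*)\equiv(\eta,\omega)$ modulo this ideal. The eliminated variables also differ by multiples of $T'$ from their values in (1). Modulo $\m^N$ they enter $\Phi_1$ and $\Phi_2$ only through $T^2h$ and $Tw$, so this adds multiples of $T^2T'$ and $TT'$ respectively. Finally, the unknown term in the equation for $U_i$ is a multiple of $T'^2$. All these errors lie in the stated ideals.
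\end{proof}

\section{Solving the equations}

\begin{lemma}\label{l:newton}
Let $f\in S_c^e$ be a system in $e$ variables $y$, with Jacobian matrix $J$ at $0$. Let $\Omega\subseteq W^e$ be a submodule with $p^bW^e\subseteq\Omega\subseteq JW^e+p\Omega$. Then $\Omega\subseteq JW^e$. If moreover $f(0)\in p^s\Omega$ with $s>b+c$, then $f$ has a zero in $p^sW^e$.
\end{lemma}

\begin{proof}
The first assertion is Nakayama's lemma. It shows that $p^bJ^{-1}$ is integral and that $J^{-1}f(0)\in p^sW^e$. On $p^sW^e$ the nonlinear part of $f$ has Lipschitz constant at most $|p|^{s-c}$. So $y\mapsto y-J^{-1}f(y)$ is a contraction of $p^sW^e$.
\end{proof}

The next lemma is the algebraic core of Theorem B.

\begin{lemma}\label{l:sqrt}
Let $\Oo$ be the ring of integers of a finite extension of $\Q_p$, with $p$ odd and uniformizer $\pi$. Let $S=\Oo[[z_1,\dots,z_k]]$ and $\n=\pi S+\m^2$, and let $\cF_1,\dots,\cF_k\in\m$. There is $\cG\in S^k$ such that, whenever $\widetilde\cG\equiv\cG\pmod\n$, the system $\cF+\pi\widetilde\cG$ has a zero with coordinates in $\pi^{1/2}\Oo[\pi^{1/2^s}]$ for some $s\ge1$. One can take $\cG_i=0$ for all $i$ such that $\cF_i\equiv z_i\pmod\n$.
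\end{lemma}

\begin{proof}
Call such a $\cG$ \emph{good} for $\cF$. This depends only on $\cG$ modulo $\n$. We use induction on $k$, for all $\Oo$ at once. The case $k=0$ is trivial.

\smallskip\noindent\textbf{Case 1: some $\cF_i$ is not in $\n$.}
Say the coefficient of $z_1$ in $\cF_1$ is a unit. Put $S_1=S/(\cF_1)=\Oo[[z_2,\dots,z_k]]$, with corresponding ideal $\n_1$. We claim:
\begin{itemize}
\item[$(*)$] $\cG$ is good if $\cG_1=0$ and the image of $(\cG_i)_{i\ge2}$ in $S_1$ is good for the image of $(\cF_i)_{i\ge2}$.
\end{itemize}
To see this, change coordinates so that $\cF_1=z_1$. The equation $z_1+\pi\widetilde\cG_1=0$ has a solution $z_1\in\pi\n_1$. Substituting it, instead of $z_1=0$, changes the other equations only by elements of $\pi\n_1$. This proves $(*)$, and induction applies. Treating first the indices with $\cF_i\equiv z_i$ gives the last assertion of the lemma.

\smallskip\noindent\textbf{Case 2: all $\cF_i$ lie in $\pi S+(z)^3$.}
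Choose $\cG$ with $\cF+\pi\cG\equiv\pi z$ modulo $(z)^2$. Put $z=\pi z'$ and divide by $\pi^2$. The system becomes $z'+\text{constant}$ modulo $\pi$, so Hensel's lemma gives a zero $z'\in\Oo^k$.

\smallskip\noindent\textbf{Case 3: all $\cF_i$ lie in $\n$, and some $\cF_i$ has a nonzero quadratic part modulo $\pi$.}
Say $i=1$. Since $p$ is odd, after a linear change of variables this quadratic part is $\kappa z_1^2$ plus a form in $z_2,\dots,z_k$, with $\kappa$ a unit.

Let $\varpi=\sqrt\pi$ and $S'=\Oo[\varpi][[z']]$, with corresponding ideal $\n'$. Substitute $z=\varpi(e_1+z')$, where $e_1$ is the first basis vector. This maps $\n$ into $\pi S'$. Choose $b\in\Oo^k$ so that $\cF'=\cF/\pi+b$ has entries in the maximal ideal of $S'$. Take $\cG=b+Lz$, where $L$ is a matrix over $\Oo$ with first row zero. For any $\widetilde\cG\equiv\cG\pmod\n$ we have
\[
\pi^{-1}(\cF+\pi\widetilde\cG)=\cF'+\varpi\widetilde\cG',\qquad\widetilde\cG'\equiv L(e_1+z')\pmod\varpi.
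\]
Now $\cF'_1\equiv2\kappa z'_1\pmod{\n'}$. So modulo $(\cF_1')+\n'$, the $i$-th entry of $L(e_1+z')$ is $L_{i1}+\sum_{j\ge2}L_{ij}z'_j$. The residue field has not changed, so for $i\ge2$ these classes can be chosen arbitrarily. By $(*)$ and induction over $\Oo[\varpi]$, some $L$ makes $L(e_1+z')$ good for $\cF'$. Then $\cG$ is good for $\cF$.
\end{proof}

\section{Proof of main theorems}

Theorems A and B will follow from a general statement.

\begin{thmC}
Assume \textup{(H1)--(H3)}, and fix a family of depth $c$ at each $\ell\in P$. Call a representation of $G_{P\cup Q}$ \emph{admissible} if it is conjugate to a member of the family at each $\ell\in P$ and satisfies the Steinberg condition at each auxiliary prime $q\in Q$.
\begin{enumerate}
\item Let $k\ge0$ satisfy $2^kn>\max(c,1)$. Then $\rho_n$ has an admissible lift to $\HH(W)$ with $|Q|\le2+2k$.
\item Let $c=0$ and $n\ge2$. Then there is an admissible representation over some $W[p^{1/2^s}]$ that is congruent to $\rho_n$ modulo $p^{n-1/2}$. Either $Q=\emptyset$ is possible, or $Q=\{q\}$ is possible for a set of primes $q$ of positive density.
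\end{enumerate}
\end{thmC}

\subsection{Models}
A \emph{model of precision $m\ge n$} is a presentation $f$, together with a chart of depth $c$ on $A$ in $e$ variables $y$, such that:
\begin{itemize}
\item every specialization of the chart gives members of the families at $P$, and $U=0$ at $Q$;
\item $f(0)\equiv0\pmod{p^m}$, and the resulting deformation over $W/p^m$ lifts $\rho_n$.
\end{itemize}
We regard $f$ as a square system in $y$, with Jacobian matrix $J$ at $0$, and we put $\gamma=-f(0)/p^m$. A zero with $\val(y)\ge s>c$ gives an admissible representation congruent to $\rho_n$ modulo $p^{\min(s,n)}$.

There is a model of level $\emptyset$ and precision $n$. Choose $\rho_R$ to specialize exactly to $\rho_n$, and take $\beta_\ell=1$. Use the families on the $\Lambda_\ell$. Send each of the $r$ other variables to a lift of its value at $\rho_n$ plus a new coordinate. The number of coordinates is $e$.

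Suppose that we add primes, and that the new system vanishes modulo $p^{m'}$, $m'\ge m$, at a point $\xi$ where $y=0$ and the new $T$'s lie in $p^mW$. We get a model of precision $m'$ centred at $\xi$ by using $T-T(\xi)$ and the equations for $V$ as new coordinates. It still lifts $\rho_n$, since it reduces to the old model modulo the new $T$'s. The $V$'s contribute only equations of the form $y_i=0$, which we ignore.

Call a model \emph{obstructed} if $\gamma\notin JW^e+pW^e$. If $m>c$ and the model is not obstructed, a translation by a vector in $p^mW^e$ raises its precision to $m+1$, because $2m-c>m$. Repeating this, we reach either an obstructed model or, in the limit, a zero in $p^mW^e$. Meanwhile $J$ changes only by $O(p^{m-c})$. So when $m>c$ we may assume that the model is obstructed.

\subsection{Proof of Theorem C(1)}

\begin{lemma}\label{l:last}
Suppose that $p^bW^e\subseteq JW^e$ and $m>b+c$. Then $\rho_n$ has an admissible lift to $W$ after adding at most one prime to the model.
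\end{lemma}

\begin{proof}
We may assume the model is obstructed. Take a primitive vector $(y_0,t_0)$ with $Jy_0+t_0\gamma=0$. Then $p\mid t_0$, so there is a linear form $\lambda$ with $\lambda(y_0)=1$. Apply Proposition~\ref{p:one} with $g=\gamma$, with $u=\lambda(y)+{}$terms of higher degree, and with $N=2m$.

At $(y,T)=(0,p^m)$ the new system has its value in $p^m\Omega$, where $\Omega=p^bW^e\oplus W$. Its Jacobian matrix there is $\sm J\gamma\lambda*$ modulo $p^m$. Modulo $p\Omega$, this matrix sends $(y_0,t_0)$ to $(0,1)$, and its image contains a vector $(x,*)$ for each $x\in p^bW^e$. So Lemma~\ref{l:newton} applies with $s=m$.
\end{proof}

\begin{prop}\label{p:double}
Consider a model of precision $m$.
\begin{enumerate}
\item[(a)] Adding at most two primes gives a model of precision $2m$.
\item[(b)] If $m>\max(c,1)$, adding at most two primes gives an admissible lift of $\rho_n$ to $W$.
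\end{enumerate}
\end{prop}

\begin{proof}
For (a), put $L=0$ and $\lambda=0$. For (b), assume the model is obstructed. Using the Smith normal form, choose an integral matrix $L$ such that the image of $J_L=J+p^mL$ contains $p^mW^e$. As before, choose $y_0$, $t_0$ and $\lambda$ with $J_Ly_0+t_0\gamma=0$, $p\mid t_0$ and $\lambda(y_0)=1$. By subtracting multiples of $(y_0,t_0)$, we can write every $x\in p^mW^e$ as
\begin{equation}\label{e:x}
x=J_Ly+t\gamma\qquad\text{with }\lambda(y)=0\text{ and }p\mid t.
\end{equation}

Choose $g,u,u'$ over $A$ whose terms of degree at most one are $\gamma+Ly$, $p\lambda(y)$ and $\lambda(y)$. Apply Proposition~\ref{p:two} with $N=3m+1$, taking for $x_0$ the origin of the chart. Put $\theta=-w(0,p^m)$. Then
\[
\Phi_1(0,p^m)\in p^{2m}W^e,\qquad\Phi_2(0,p^m)=-\theta p^m.
\]

\smallskip\noindent\textbf{Case 1: $p^m\mid\theta$.}
Add the single prime of Proposition~\ref{p:two}(1). We get a model of precision $2m$ centred at $(0,p^m)$, which proves (a). Its Jacobian matrix is $\sm{J_L}\gamma{p\lambda}0$ modulo $p^m$, and the upper left block is correct modulo $p^{2m}$.

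For (b), put $\Omega=p^mW^e\oplus pW$ and recall that $m\ge2$. Modulo $p\Omega$, the Jacobian matrix sends the vector $(y,t)$ of \eqref{e:x} to $(x,0)$, and $(y_0,t_0)$ to $(0,p)$. So its image contains $\Omega$. As $2m>m+c$, Lemma~\ref{l:last} with $b=m$ gives the lift after at most one more prime.

\smallskip\noindent\textbf{Case 2: $j=\val(\theta)<m$.}
Use Proposition~\ref{p:two}(2) with
\[
g'=-\Phi_1(0,p^m)/(\theta p^m)\in p^{m-j}W^e.
\]
Let $\xi$ be the point $(y,T,T')=(0,p^m,\theta p^m)$, and let $\Omega=p^mW^e\oplus p^jW\oplus p^jW$. The three displayed series of that proposition vanish at $\xi$, and the elements of $\mathfrak j$ take values in $p^mW$ there. Hence the value of the new system at $\xi$ lies in $p^{2m}\Omega$. This proves (a).

In the Jacobian matrix at $\xi$, add $\theta$ times the $T'$-column to the $T$-column. Since $p^m\mid\theta g'$, the result is
\[
\begin{pmatrix}J_L&\gamma&g'\\p\lambda&0&1\\\lambda&0&\omega\end{pmatrix}\pmod{p^m},
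\]
and again the upper left block is correct modulo $p^{2m}$. For (b), this matrix acts modulo $p\Omega$ by
\[
(y,t,0)\mapsto(x,0,0),\qquad p^j(y_0,t_0,0)\mapsto(0,0,p^j),\qquad(0,0,p^j)\mapsto(O(p^m),p^j,p^j\omega),
\]
with $x,y,t$ as in \eqref{e:x}. These vectors span $\Omega/p\Omega$. So Lemma~\ref{l:newton} applies with $b=m$ and $s=2m>m+c$.
\end{proof}

To prove Theorem C(1), apply part (a) $k$ times and then part (b). \qed

\subsection{Proof of Theorem C(2)}
Either there is an admissible lift to $W$ with $Q=\emptyset$, or there is an obstructed model of level $\emptyset$ and precision $m\ge n\ge2$. In the second case, linear changes of the equations and of the variables give
\begin{equation}\label{e:normal}
f_1\equiv-p^m+p\cdot(\text{linear form}),\qquad f_i\equiv p^{a_i}y_i\quad(i\ge2)\qquad\text{modulo }(y)^2,
\end{equation}
with $0\le a_i\le\infty$. Put $y=p^{m-1}z$. Then $f_1=-p^m\varepsilon$ for a unit $\varepsilon\in W[[z]]$. For $i\ge2$ let $b_i=\min(a_i,m-1)$, and define elements of $(z)W[[z]]$ by
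\[
\cF_1=0,\qquad\cF_i=f_i/(p^{m-1+b_i}\varepsilon).
\]
If $b_i<m-1$, then $\cF_i\equiv z_i$ modulo $(z)^2$. Lemma~\ref{l:sqrt} gives a good $\cG$ with $\cG_i=0$ for these $i$, and we may take $\cG$ of degree at most one in $z$.

The $p^{m-1}\cG_i$ are polynomials in $y$ lying in the maximal ideal of $W[[y]]$, and the chart is surjective. So we can apply Proposition~\ref{p:one} with $N=m$ and
\[
u=p^{m-1}\cG_1,\qquad g_1=1,\qquad g_i=p^{m-1}\cG_i\quad(i\ge2).
\]
Let $q$ be any of the resulting primes. Solve $f_1+T\tilde g_1=0$ for $T$. This gives a unit multiple of $f_1$, so the ideal $(T,\m^N)$ maps into $p^mW[[z]]$. Therefore
\[
\tilde u=p^{m-1}\widetilde\cG_1,\qquad\tilde g_i/\tilde g_1=p^{m-1}\widetilde\cG_i\quad(i\ge2),\qquad\text{with }\widetilde\cG\equiv\cG\pmod p.
\]
The remaining equations are $\tilde u=0$ and $f_i-f_1\tilde g_i/\tilde g_1=0$. They are equivalent to
\[
\cF_1+p\widetilde\cG_1=0,\qquad\cF_i+p\cdot p^{m-1-b_i}\widetilde\cG_i=0\quad(i\ge2).
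\]
We have $p^{m-1-b_i}\widetilde\cG_i\equiv\cG_i\pmod p$ for all $i\ge2$, since both sides vanish when $b_i<m-1$. As $\cG$ is good, there is a zero over some $W[p^{1/2^s}]$ with $\val(z)\ge1/2$. At this zero $\val(y)\ge m-1/2$ and $\val(T)\ge m$, so it gives the required representation. \qed

\subsection{Proof of Theorems A and B}
Lemmas~\ref{l:ell} and~\ref{l:p} give families of depth $c\le n$. For Theorem A, apply Theorem C(1) with $k=1$, or with $k=0$ when $n\ge2$ and $c<n$. For Theorem B, apply Theorem C(2). The auxiliary primes are $4$ modulo $p$, hence not $\pm1$.

The representation $\rho$ obtained is odd, irreducible, finitely ramified, and de Rham with distinct Hodge--Tate weights. For $p\ge5$, every such representation is a twist of the representation of a newform. This is the Fontaine--Mazur conjecture in the form of \cite[Theorem 1.0.4]{Pan}, which incorporates work of Khare--Wintenberger, Kisin, Emerton and others. So $\rho$ is modular.

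At the primes of $Q$ and at the prescribed Steinberg primes, the Frobenius eigenvalues of $\rho$ have ratio equal to the prime. By local--global compatibility and Deligne's bound, applied to a twist of $\rho$, the monodromy there is nonzero. So $\rho$ has the prescribed types. \qed

\begin{remark}
Theorem C(1) also applies to any potentially crystalline $\rho_p:G_p\to\GL_2(W)$ with distinct weights. By \cite[Theorem 3.3.8]{Kis1}, the lifts of its type and determinant form a smooth rigid space of dimension four. Choose local coordinates $y$ in $\Lambda_p$ whose differentials generate those of all elements of $\Lambda_p$. The generators of $\Lambda_p$ are then convergent series in $y$ with integral linear part, so they lie in $S_{c'}$ for some $c'$. This gives a bound for $|Q|$ that depends only on $\rho_p$.
\end{remark}

\section{Example}\label{s:ex}

We show that the bound in Theorem B is optimal.

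\begin{prop}
For every $p>5$ there are arbitrarily large $n$ and data as in the introduction, with $\F=\F_p$, $k=1$ and $c=0$, for which no representation over $\overline\Z_p$ with the prescribed types and $Q=\emptyset$ is congruent to $\rho_n$ modulo $p^n$ in the sense of \cite{CKW}.
\end{prop}

\begin{proof}
Let $E$ be the curve $Y^2+Y=X^3-X$, of conductor $\ell=37$. If $p=37$, use instead $Y^2+Y=X^3-X^2$, of conductor $\ell=11$. The representation on $E[p]$ is surjective \cite[\S5.5]{Ser}. It is ramified at $\ell$ because the discriminant is $\pm\ell$. For any $N\ge2$, the representation on $E[p^N]$ has a model of depth $0$ and precision $N$, with $P=\{p,\ell\}$.

Apply Proposition~\ref{p:two} with $g=g'=0$, $u=u'=0$ and $\theta=-w(0,0)$. This adds two primes $q,q'$ and gives a model of precision $N$ centred at $T=T'=0$. Modulo $p$, the linear parts of its last two equations are $T'-\theta T$ and $(T'-\theta T)\omega$. So its Jacobian matrix is singular modulo $p$.

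Consequently, for $m\ge N$, a zero modulo $p^m$ has either no lift to a zero modulo $p^{m+1}$ or at least $p$ of them. The chart is surjective, so distinct zeros over $\Z_p$ give distinct deformations. These come from newforms of weight two and level $\ell qq'$, so there are finitely many. Hence, for some $n\ge N$, there is a zero modulo $p^n$ that does not lift.

Centre the model at a representative of this zero with $T,T'\ne0$. It is now obstructed. Let $\rho_n$ be the corresponding representation. Replace $P$ by $\{p,\ell,q,q'\}$ and take the local lifts given by the centre. These data have $c=0$.

Suppose that $\rho$ has the prescribed types, with no further prime, and is congruent to $\rho_n$. The family at $p$ contains all crystalline lifts with the given weights and determinant. The family at $\ell$ contains all lifts with that determinant and unipotent inertia, since $\rb$ ramifies at $\ell$. At $q$ and $q'$, ramification forces $U=0$. So $\rho$ defines a zero $y$ of the model, and $\val(y)>n-1$. But \eqref{e:normal} with $m=n\ge2$ gives $\val(f_1(y))=n$, a contradiction.
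\end{proof}

\end{document}
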